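\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\Lap}{\mathfrak{L}}
\newcommand{\Cor}{\mathfrak{R}}
\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Zero statistics for the skew-shift]{Zero statistics for skew-shift Verblunsky coefficients: all frequencies and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

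\begin{abstract}
For Verblunsky coefficients generated by the two dimensional skew-shift with Diophantine frequency, Kr\"uger showed that the zeros of the paraorthogonal polynomials have the local statistics of a rotation. I show that this holds if and only if the frequency is irrational. I also find the exact arithmetic condition under which individual zeros follow the rotation, and the optimal rate of convergence for typical frequencies.

In every dimension $k\geq3$, I show that for almost all parameters the pair correlation of the zeros is Poissonian, as are all correlations of order at most $k/2$.

The proofs are based on the associated Hessenberg matrices.
\end{abstract}

\maketitle

\section{Introduction}

Write $e(t)=\E^{2\pi\I t}$, $\T=\R/\Z$, and $\|t\|=\dist(t,\Z)$. This article concerns the Verblunsky coefficients
\begin{equation}\label{eq:alpha}
 \alpha_n=\lambda e(P(n)),\qquad P(n)=\omega n^k+y_{k-1}n^{k-1}+\dots+y_1n,
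\end{equation}
where $0<|\lambda|<1$ and $k\geq2$. They are generated by the $k$-dimensional skew-shift, with starting point determined by $y\in\T^{k-1}$ and the phase of $\lambda$. The orthogonal and paraorthogonal polynomials are given by $\Phi_0=1$ and
\[
 \Phi_{n+1}=z\Phi_n-\ol{\alpha_n}\Phi_n^*,\qquad
 \Phi_N(z;\beta)=z\Phi_{N-1}(z)-\ol\beta\Phi_{N-1}^*(z),
\]
where $\Phi_n^*(z)=z^n\ol{\Phi_n(1/\ol z)}$. The parameter $\beta\in\partial\D$ is arbitrary and may depend on $N$. Let $e(\theta_0),\dots,e(\theta_{N-1})$ be the zeros of $\Phi_N(z;\beta)$. Their Laplace functional is
\begin{equation}
 \Lap_N(f)=\int_\T\exp\Big(-\sum_jf\big(N(\theta_j-\theta)\big)\Big)d\theta .
\end{equation}
Differences are taken in $[-\frac12,\frac12)$, and $f$ always denotes a nonnegative, continuous, compactly supported function. Let $\Lap^R_N$ be the same functional for the points $2j\omega$, $1\leq j\leq N$.

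Call $\omega$ Diophantine if for some $\tau\geq1$
\begin{equation}\label{eq:diop}
 \inf_{q\geq1}q^\tau\|q\omega\|>0 .
\end{equation}
The main result of Kr\"uger \cite[Theorem~1.3]{kr} is that $\Lap_N(f)-\Lap_N^R(f)\to0$ when $k=2$ and $\omega$ is Diophantine. The first result here removes this assumption.

\begin{theorem}\label{thm:all}
 Let $k=2$. Then $\Lap_N(f)-\Lap^R_N(f)\to0$ for every $f$ if and only if $\omega$ is irrational.
\end{theorem}

This corrects Remark~1.4 in \cite{kr}, which argues that the statement fails for Liouville frequencies. As observed there, the zeros and the rotation are spaced differently at strongly resonant scales. But at those scales both occupy a vanishing fraction of the circle, so both functionals tend to $1$.

Arithmetic does matter for the finer question of \cite[Theorem~6.1]{kr}, which matches individual zeros with an orbit. Put
\begin{equation}
 D_N=\min\frac1N\sum_{j=0}^{N-1}\min\big(1,N\|\theta_j-\vartheta+2j\omega\|\big),
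\end{equation}
where the outer minimum is over $\vartheta\in\T$ and all labelings of the zeros. Thus $D_N\to0$ means that all but $o(N)$ zeros are matched with error $o(1/N)$.

\begin{theorem}\label{thm:sharp}
 Let $k=2$ and let $\omega$ be irrational. Then $D_N\to0$ if and only if
 \begin{equation}\label{eq:sharp}
  \lim_{q\to\infty}\frac{(1-|\lambda|^2)^q}{q\,\|2q\omega\|}=0 .
 \end{equation}
\end{theorem}

Let $\gamma=-\frac12\log(1-|\lambda|^2)$, which is the Lyapunov exponent, and let
\[
 \mathfrak b=\limsup_{q\to\infty}\frac1q\log\frac1{\|2q\omega\|}.
\]
Then \eqref{eq:sharp} holds for $\mathfrak b<2\gamma$ and fails for $\mathfrak b>2\gamma$. Diophantine frequencies have $\mathfrak b=0$. Below half of the threshold the zeros are explicit up to exponentially small errors.

\begin{theorem}\label{thm:rate}
 Let $k=2$.
 \begin{enumerate}
 \item[(i)] If $\mathfrak b<\gamma$, the zeros can be labeled so that
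 \[
  \big\|\theta_j-\tfrac12+P(j)-P(j-1)\big\|\leq C\E^{-c\min(j,N-1-j)},
 \]
 with $C,c>0$ independent of $N$ and $\beta$. For Lipschitz $f$ one has $\Lap_N(f)-\Lap_N^R(f)=O(\log N/N)$ uniformly in $\beta$.
 \item[(ii)] If \eqref{eq:diop} holds with $\tau=1$, there is a Lipschitz $f$ such that $\sup_\beta|\Lap_N(f)-\Lap_N^R(f)|\geq c\log N/N$ for all large $N$.
 \end{enumerate}
\end{theorem}

These theorems come from working with the Hessenberg matrix instead of the CMV matrix. For $k=2$ its Fourier transform is a weighted rotation. It can therefore be diagonalized through a cohomological equation, as Grempel, Fishman, and Prange \cite{gfp} did for the Maryland model.

Since \cite{kr}, the case $k=2$ has mostly been studied as the electric quantum walk. Exponentially sharp revivals at rational frequencies, which are closely related to Lemma~\ref{lem:bands} below, were found in \cite{ced}. Localization for almost every frequency is proved in \cite{cw}, and the spectrum is determined in \cite{yang}. To my knowledge, the results of \cite{kr} on the zeros have not been improved.

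\bigskip

For $k\geq3$, the numerical computations in \cite{kr} suggest Poisson statistics. Define the $m$-point correlation
\[
 \Cor_{m,N}(f)=\int_\T\ \sum_{j_1,\dots,j_m\text{ distinct}}\ \prod_{i=1}^mf\big(N(\theta_{j_i}-\theta)\big)\,d\theta .
\]
The value for the Poisson process is $(\int f)^m$.

\begin{theorem}\label{thm:poisson}
 Let $k\geq3$ and $0<|\lambda|<1$.
 \begin{enumerate}
 \item[(i)] If $\omega$ is Diophantine and $m\leq k-1$, then $\int_{\T^{k-1}}\Cor_{m,N}(f)\,dy\to(\int f)^m$ for every $f$.
 \item[(ii)] If $m\leq\max(2,k/2)$, then for almost every $(\omega,y)\in\T^k$ we have $\Cor_{m,N}(f)\to(\int f)^m$ for every $f$.
 \end{enumerate}
\end{theorem}

Put $G=\int(1-\E^{-f})$. The Bonferroni inequalities, applied to $1-\E^{-f}$, turn (ii) into
\[
 \limsup_{N\to\infty}|\Lap_N(f)-\E^{-G}|\leq G^m/m!\,.
\]
So the Laplace functional approaches the Poisson one, $\E^{-G}$, as the dimension grows.

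The closest earlier work is \cite{kr2}. There Kr\"uger proves Green's function estimates for all $k$ and indicates that they bear on the microscopic distribution of eigenvalues. I know of no previous determination of a correlation function for $k\geq3$. The proof cuts the matrix into blocks, as in the random case \cite{minami,stoiciu}. In place of independence it uses a Jacobian of eigenvalues, an idea known from decorrelation estimates \cite{klopp}. Here the Jacobian has a fixed sign, so a degree count gives asymptotics as well as upper bounds.

\begin{remark}
 I do not prove full Poisson convergence for a fixed $k\geq3$, and Theorem~\ref{thm:poisson} does not cover a prescribed $y$ such as $y=0$. At $|\lambda|=1$ the full statement becomes the long-standing problem of Poisson statistics for the values of a polynomial modulo one; see \cite{pel,rs,lrt} for partial results.
\end{remark}

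The paper is organized as follows. Section~\ref{sec:hess} introduces the Hessenberg matrix, and Section~\ref{sec:test} constructs test functions for $k=2$. Theorems~\ref{thm:all} and \ref{thm:sharp} are proved in Section~\ref{sec:res}, and Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. Section~\ref{sec:joint} computes the joint distribution of the eigenvalues of several blocks. Section~\ref{sec:corr} deduces Theorem~\ref{thm:poisson} from a locality estimate, which is proved in Section~\ref{sec:local} using the exponential sums of Appendix~\ref{sec:weyl}.

\section{The Hessenberg matrix and its restrictions}\label{sec:hess}

Put $r=|\lambda|$, $\rho=\sqrt{1-r^2}=\E^{-\gamma}$, and $V_n=P(n)-P(n-1)$. The results of this section hold for any real sequence $P(n)$.

For $\psi\in\ell^2(\Z)$ let $\xi_n=e(-V_n)\psi(n)$ and $\zeta_n=r\sum_{l\geq n}\rho^{l-n}\xi_l$. We define $U$ by the second row of
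\begin{equation}\label{eq:U}
 \begin{pmatrix}\zeta_n\\(U\psi)(n+1)\end{pmatrix}
 =\begin{pmatrix}r&\rho\\\rho&-r\end{pmatrix}
 \begin{pmatrix}\xi_n\\\zeta_{n+1}\end{pmatrix}.
\end{equation}
For $J=[n_-,n_+]\subset\Z$ and boundary conditions $u,v\in\partial\D$, define $U_J$ on $\ell^2(J)$ by imposing both rows of \eqref{eq:U} for $n_-\leq n<n_+$, together with
\[
 \zeta_{n_+}=v\xi_{n_+},\qquad (U_J\psi)(n_-)=-u\zeta_{n_-}.
\]
The matrix in \eqref{eq:U} is orthogonal, so telescoping shows that $U_J$ is unitary. Up to a diagonal conjugation it is the GGT matrix of \cite[Section~4.1]{opuc}. We write $\mu_{J,n}$ for the spectral measure of $\delta_n$, viewed as a measure on $\T$.

Let $z_n=ze(V_n)$ and $M(w)=(w-r)/(1-rw)$. Define finite Blaschke products by
\begin{equation}\label{eq:LR}
 \begin{aligned}
 L_{n_-}&=-\ol u z_{n_-},&\qquad L_{n+1}&=z_{n+1}M(L_n),\\
 R_{n_+}&=\ol v,& R_n&=M^{-1}(z_{n+1}R_{n+1}).
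 \end{aligned}
\end{equation}
Part (iii) of the next lemma is Khrushchev's formula, see \cite{opuc}.

\begin{lemma}\label{lem:basic}
 \begin{enumerate}
 \item[(i)] The eigenvalues of $U_J$ are simple, and they are the solutions of $L_{n_+}(z)=v$.
 \item[(ii)] If $J=[0,N-1]$, $u$ is chosen so that $L_0=z\alpha_0/r$, and $v=\ol\beta\alpha_{N-1}/r$, then they are the zeros of $\Phi_N(z;\beta)$.
 \item[(iii)] For $|z|<1$,
 \[
  \int\frac{e(t)+z}{e(t)-z}\,d\mu_{J,n}(t)=\frac{1+L_nR_n}{1-L_nR_n}.
 \]
 \end{enumerate}
\end{lemma}

\begin{proof}
 Equation \eqref{eq:U} is equivalent to
 \begin{equation}\label{eq:transfer}
  \rho\,(U\psi)(n+1)=\xi_n-r\zeta_n,\qquad\rho\,\zeta_{n+1}=\zeta_n-r\xi_n .
 \end{equation}
 Solving $(U_J\psi)(n)=z\psi(n)=z_n\xi_n$ from the left gives $\zeta_n=L_n\xi_n$. So each solution of $L_{n_+}=v$ is an eigenvalue. There are $|J|$ distinct solutions, since $L_{n_+}$ has degree $|J|$. This proves (i). The Szeg\H o recursion shows that $z\alpha_n\Phi_n/(r\Phi_n^*)$ satisfies the recursion for $L_n$, which gives (ii).

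 For (iii), let $z\neq0$ and $\psi=(U_J-z)^{-1}\delta_n$. The equations to the left of $n$ give $z_n\zeta_n=L_n(U_J\psi)(n)=L_n(z\psi(n)+1)$. Those to the right give $\xi_n=R_n\zeta_n$. Hence $z\psi(n)=L_nR_n/(1-L_nR_n)$. The integral equals $1+2z\psi(n)$.
\end{proof}

We write $U_N$ for the matrix in (ii). The next lemma says that two close eigenvalues require two distant sites. This principle is familiar from the one dimensional Anderson model \cite{bour}.

\begin{lemma}\label{lem:close}
 Let $e(t)\neq e(t')$ be eigenvalues of $U_J$. There are $n<n'$ in $J$ such that $\mu_{J,n}$ and $\mu_{J,n'}$ both give mass at least $|J|^{-2}$ to $\{t,t'\}$, and
 \[
  C^{n'-n}\|t-t'\|\geq|J|^{-1},\qquad C=C(r).
 \]
\end{lemma}

\begin{proof}
 Let $\psi,\psi'$ be the normalized eigenvectors, and let $W_n=\ol{\zeta_n}\zeta'_n-\ol{\xi_n}\xi'_n$. Orthogonality of the matrix in \eqref{eq:U} gives
 \[
  W_n=(e(t'-t)-1)\sum_{j\leq n}\ol{\xi_j}\xi_j'.
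 \]
 Since $|\zeta_n|=|\xi_n|$ and $|\zeta_n'|=|\xi_n'|$, it follows that $|\xi_n\zeta_n'-\zeta_n\xi_n'|=|W_n|\leq2\pi\|t-t'\|$. By \eqref{eq:transfer}, the matrix taking $(\xi_n,\zeta_n)$ to $(\xi_{n'},\zeta_{n'})$ and its derivative in $t$ are bounded by $C^{n'-n}$. Therefore
 \[
  |\xi_n\xi'_{n'}-\xi_{n'}\xi'_n|\leq C^{n'-n}\|t-t'\| .
 \]
 As $\xi,\xi'$ are orthonormal, the squares of the left sides sum to $1$ over $n<n'$. Choose a pair for which the square is at least $|J|^{-2}$. By Cauchy--Schwarz this square is at most the product of the two masses.
\end{proof}

\section{Test functions in the case $k=2$}\label{sec:test}

In this section and the next two, $V_n=an+b$ with $a=2\omega$. Put
\[
 \vartheta_j=\tfrac12-V_j,\qquad d_j=\min(j,N-1-j),
\]
and let $\Pi$ be the projection onto $\ell^2([0,N-1])$. Constants in this section depend only on $r$.

Let $\hat\psi(x)=\sum\psi(n)e(nx)$. The map $\xi\mapsto U\psi$ is a convolution with symbol
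\[
 \rho e(x)-\frac{r^2}{1-\rho e(-x)}=-\frac{1-\rho e(x)}{1-\rho e(-x)}=-e(-g(x)),\qquad
 g(x)=\sum_{m\geq1}\frac{\rho^m\sin(2\pi mx)}{\pi m}.
\]
Hence $U$ is unitary and
\begin{equation}\label{eq:power}
 \widehat{U^n\psi}(x)=e\big(n\vartheta_0-S_n(x)\big)\hat\psi(x-na),\qquad S_n(x)=\sum_{i=0}^{n-1}g(x-ia).
\end{equation}

\begin{lemma}\label{lem:test}
 Let $H(x)=\sum_{m\geq1}c_m\sin(2\pi mx+\phi_m)$ be real, let $0<\nu\leq\gamma/2$, and let $A\geq\exp(2\pi\sum|c_m|\sinh(m\nu))$. Define $\chi_j$ by $\hat\chi_j(x)=e(jx-H(x))$. The $\chi_j$ are orthonormal, and for $0\leq j<N$
 \[
  \|(1-\Pi)\chi_j\|+\|U_N\Pi\chi_j-\Pi U\chi_j\|\leq CA\E^{-\nu d_j}.
 \]
\end{lemma}

\begin{proof}
 Orthonormality is clear. Parseval's identity on the lines $\mathrm{Im}\,x=\pm\nu/2\pi$ gives $\sum_n|\chi_j(n)|^2\E^{2\nu|n-j|}\leq2A^2$. So the restriction $\chi'$ of $\chi_j$ to $[0,N-2]$ satisfies $\|\chi_j-\chi'\|\leq2A\E^{-\nu d_j}$.

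 The sequences $\zeta$ attached to $\chi'$ by $U$ and by $U_N$ agree on $[0,N-1]$. Thus $U_N\chi'-\Pi U\chi'=(r-u)\zeta_0\delta_0$. Finally, $|\zeta_0|\leq\sum_{l\geq0}\rho^l|\chi_j(l)|\leq CA\E^{-\nu j}$.
\end{proof}

By \eqref{eq:power}, $U^i\delta_j$ is a unimodular multiple of the vector $\chi_j$ belonging to $H=S_i$. If $A$ is admissible for $S_0,\dots,S_{n-1}$, telescoping gives
\begin{equation}\label{eq:duhamel}
 \|U_N^n\delta_j-\Pi U^n\delta_j\|\leq CnA\E^{-\nu d_j}.
\end{equation}

\begin{proposition}\label{prop:match}
 Let $a$ be irrational, $1\leq Q\leq\infty$, $0<\nu\leq\gamma/2$, and
 \[
  A=\exp\Big(\sum_{m\leq Q}\frac{\rho^m\sinh(m\nu)}{2m\|ma\|}\Big)<\infty .
 \]
 For any weights $w_j\geq0$ the zeros can be labeled so that
 \[
  \sum_jw_j\|\theta_j-\vartheta_j\|^2\leq C\sum_jw_j\big(A\E^{-\nu d_j}+\rho^Q/Q\big)^2 .
 \]
\end{proposition}

\begin{proof}
 Apply Lemma~\ref{lem:test} to
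 \[
  H(x)=-\sum_{m\leq Q}\frac{\rho^m\cos(2\pi mx+\pi ma)}{2\pi m\sin(\pi ma)} .
 \]
 The difference $H(x)-H(x-a)$ is the sum of the first $Q$ terms of $g$. So \eqref{eq:power} gives $\|(U-e(\vartheta_j))\chi_j\|\leq C\rho^Q/Q$.

 We now use the argument of Hoffman and Wielandt. Let $\psi_i$ be the normalized eigenvectors of $U_N$ and $p_{ij}=|\langle\psi_i,\Pi\chi_j\rangle|^2$. Then
 \[
  \sum_ip_{ij}|e(\theta_i)-e(\vartheta_j)|^2=\|(U_N-e(\vartheta_j))\Pi\chi_j\|^2\leq C\big(A\E^{-\nu d_j}+\rho^Q/Q\big)^2 .
 \]
 The row sums of the $N\times N$ matrix $(p_{ij})$ are at most $1$ by Bessel's inequality. Column $j$ has sum $1-\|(1-\Pi)\chi_j\|^2$. Increase the entries to obtain a doubly stochastic matrix. This adds at most $CA^2\E^{-2\nu d_j}$ to the left side above. Multiply by $w_j$ and sum over $j$. By Birkhoff's theorem some permutation matrix does at least as well.
\end{proof}

\begin{corollary}\label{cor:D}
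 Let $a$ be irrational and $\Lambda_Q=\sum_{m\leq Q}\rho^m/\|ma\|$. For $Q\geq1$ and $N\geq2$,
 \[
  D_N\leq C\Big(\frac{\Lambda_Q+Q\log N}{N}+\frac{N\rho^Q}{Q}\Big).
 \]
\end{corollary}

\begin{proof}
 Take $\nu=\min(\gamma/2,1/Q)$, so that $A\leq\E^{\nu\Lambda_Q}$. Let $w_j=1$ if $d_j\geq\Lambda_Q+3\nu^{-1}\log N$, and $w_j=0$ otherwise. Use Cauchy--Schwarz for the indices with $w_j=1$ and the trivial bound for the others.
\end{proof}

\section{Resonances and the proofs of Theorems~\ref{thm:all} and \ref{thm:sharp}}\label{sec:res}

Replacing $f$ by $\tilde f$ changes the Laplace functional of any $N$ points by at most $\|f-\tilde f\|_{L^1}$. So we may assume that $f$ is Lipschitz. Then moving one point by $t$ changes the functional by at most $C_f\min(1/N,\|t\|)$. The points $\vartheta-ja$, $0\leq j<N$, are a translate of the points defining $\Lap_N^R$. Hence
\begin{equation}\label{eq:LD}
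 |\Lap_N(f)-\Lap_N^R(f)|\leq C_fD_N .
\end{equation}

\begin{lemma}\label{lem:bands}
 Let $a=p/q$ in lowest terms. All but at most $2q$ eigenvalues of $U_N$ lie in a union of $q$ arcs of total length at most $C\rho^q$.
\end{lemma}

\begin{proof}
 By \eqref{eq:power}, $U^q$ acts on $\hat\psi$ as multiplication by $e(q\vartheta_0-S_q)$, where
 \begin{equation}\label{eq:Sq}
  S_q(x)=\sum_{l\geq1}\frac{\rho^{lq}\sin(2\pi lqx)}{\pi l}.
 \end{equation}
 So the spectrum of $U$ lies in $q$ closed arcs of total length $O(\rho^q)$.

 Suppose that a complementary arc with midpoint $z$ contains three eigenvalues of $U_N$. Some normalized combination $\psi$ of their eigenvectors has $\xi_{N-1}=\zeta_0=0$. Extended by zero, it satisfies $U\psi=U_N\psi$. Then $\|(U-z)\psi\|<\dist(z,\sigma(U))$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
 Let $a$ be irrational and $Q=\lceil2\gamma^{-1}\log N\rceil$. Along a subsequence with $\Lambda_Q/N\to0$, the claim follows from Corollary~\ref{cor:D} and \eqref{eq:LD}. It remains to treat a subsequence with $\Lambda_Q\geq\eps N$ for a fixed $\eps>0$.

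 Since $\sum\rho^{m/2}<\infty$, there is $m=m(N)\leq Q$ with $N\|ma\|\leq C\rho^{m/2}/\eps$. Irrationality forces $m\to\infty$, and therefore $N\|ma\|\to0$. Reducing the nearest fraction with denominator $m$, we find coprime $p,q$ with
 \[
  N|qa-p|\to0,\qquad q\leq Q,\qquad q\to\infty .
 \]
 Replacing $a$ by $p/q$ changes $U_N$ by at most $2\pi N|a-p/q|$ in norm. By Lemma~\ref{lem:bands}, for fixed $C'$ the $C'/N$-neighborhood of $\{\theta_j\}$ has measure
 \[
  O\big(\rho^q+N|qa-p|+q/N\big)\to0 .
 \]
 The same holds for the points $ja$, which lie within $N|a-p/q|$ of $\frac1q\Z$. Hence both Laplace functionals tend to $1$.

 Now let $a=p/q$ be fixed. Then $\Lap^R_N(f)\to1$. Given $x\in\T$, let $\psi(n)$ be $e(-nx)$ times a normalized tent function on $[N/3,2N/3]$. By \eqref{eq:Sq} and \eqref{eq:duhamel},
 \[
  \big\|\big(U_N^q-e(q\vartheta_0-S_q(x))\big)\psi\big\|\leq C/N .
 \]
 As $S_q$ is not constant, the points $q\theta_j$ are $C/N$-dense in a fixed arc. So the measure of the $C/N$-neighborhood of $\{\theta_j\}$ is bounded below. If $f\geq1$ on $[-C,C]$, we obtain $\limsup\Lap_N(f)<1$.
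\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
 Assume \eqref{eq:sharp}. Then $\rho^m/\|ma\|=o(m\rho^{-m})$, so $\Lambda_Q=o(Q\rho^{-Q})$. Given $\eps>0$, take the largest $Q$ with $Q\rho^{-Q}\leq N/\eps$. Corollary~\ref{cor:D} gives $\limsup D_N\leq C\eps$.

 Conversely, suppose that for some $\eps\in(0,1)$ and infinitely many $q$
 \[
  \delta:=|qa-p|\leq\frac{\rho^{2q}}{\eps q}.
 \]
 Cancelling common factors preserves this inequality, so we may take $p,q$ coprime. Set
 \[
  t=\lfloor\rho^{-q}\rfloor,\qquad n=qt,\qquad N=\lfloor\eps n/20\rfloor .
 \]
 We estimate $\tr U_N^n$ in two ways as $q\to\infty$. First, $N\|na\|\leq Nt\delta\leq1/20$, so $|\sum_{j<N}e(jna)|\geq0.9N$. If $D_N\to0$, then $n=O(N)$ implies
 \begin{equation}\label{eq:trace}
  |\tr U_N^n|\geq(0.9-o(1))N .
 \end{equation}

 Second, the $m$-th harmonic of $S_i$ has amplitude
 \[
  c_{i,m}=\frac{\rho^m}{\pi m}\Big|\frac{\sin(\pi ima)}{\sin(\pi ma)}\Big| .
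 \]
 For $m<2q$ with $m\neq q$ we have $|\sin(\pi ma)|\geq1/q$. Thus for $i\leq n$ we have $c_{i,m}\leq q\rho^m/m$ if $m<q$, and $c_{i,m}\leq n\rho^m/m\leq\rho^{m-q}$ if $m\geq q$. It follows that \eqref{eq:duhamel} holds with $\nu=1/q$ and $A$ independent of $q$. Its right side is $o(1)$ when $d_j\geq q^3$, and $q^3=o(N)$. By \eqref{eq:power},
 \[
  \frac1N|\tr U_N^n|\leq\Big|\int_\T e(-S_n(x))\,dx\Big|+o(1).
 \]
 For $m<2q$ with $m\neq q$ we have $c_{n,m}\leq\rho^mn\delta$, and $n\delta\to0$. Also $\sum_{m\geq2q}c_{n,m}\to0$ and $c_{n,q}\to1/\pi$. So the right side tends to
 \[
  \Big|\int_\T\E^{2\I\sin(2\pi x)}dx\Big|=J_0(2)<\frac14 .
 \]
 This contradicts \eqref{eq:trace}.
\end{proof}

\section{The rate of convergence: Proof of Theorem~\ref{thm:rate}}\label{sec:rate}

\begin{proof}[Proof of (i)]
 Take $Q=\infty$, $\nu=(\gamma-\mathfrak b)/2$, and $w_j=\E^{\nu d_j}$ in Proposition~\ref{prop:match}. Then $\sum_j\E^{\nu d_j}\|\theta_j-\vartheta_j\|^2\leq C$, which gives the first claim. It follows that $D_N\leq C\log N/N$, and \eqref{eq:LD} gives the second.
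\end{proof}

The lower bound uses the zeros $w\in\D$ of $L_{N-1}$, which do not depend on $\beta$.

\begin{lemma}\label{lem:deep}
 For large $N$ we have $\Sigma:=\sum_w\min(1,N(1-|w|))\geq c\log N$.
\end{lemma}

\begin{proof}
 Let $h=L_{N-1}/z$. Obtain $\tilde h$ from $h$ by deleting the factors $\frac{|w|}{w}\frac{w-z}{1-\ol wz}$ with $1-|w|<1/N$. On $|z|\leq\frac12$ each of them is within $3(1-|w|)$ of $1$. So $|h-\tilde h|\leq3\Sigma/N$ there, and $\tilde h$ has degree $n\leq\Sigma$. We may assume $n\leq N-2$.

 Apply the Schur step
 \[
  h\mapsto\frac1z\,\frac{h-h(0)}{1-\ol{h(0)}h}
 \]
 $n$ times to both functions. By \eqref{eq:LR}, the $i$-th iterate of $h$ is a unimodular multiple of $L_{N-1-i}/z$, so it has modulus $r$ at $0$. The $n$-th iterate of $\tilde h$ is a unimodular constant. As long as the distance of the iterates on $|z|\leq\frac12$ is at most $(1-r)/2$, one step multiplies it by at most $C(r)$, by the maximum principle. Hence $C^\Sigma\cdot3\Sigma/N\geq(1-r)/2$.
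\end{proof}

\begin{proof}[Proof of (ii)]
 Choose $\eps>0$ with $\|ja\|\geq10\eps/j$ for all $j\geq1$, and let $f(t)=\max(0,1-|t|/4\eps)$. Label the zeros as in (i), and call $j$ central if $d_j\geq N/4$. Put $g_j(\theta)=1-\exp(-f(N(\theta_j-\theta)))$.

 The functions $f(N(\vartheta_j-\cdot))$ have disjoint supports, so $\Lap_N^R(f)=1-\sum_j\int g_j$. For any ordering $\prec$ of the indices, we therefore have
 \[
  \Lap_N(f)-\Lap^R_N(f)=\sum_j\int_\T g_j\Big(1-\prod_{i\prec j}(1-g_i)\Big)d\theta .
 \]
 Put the central indices first. Let $E$ be the set of points whose distance from some central $\vartheta_i$ lies in $[\eps/N,2\eps/N]$. By (i), a point $\theta_j\in E$ is not central and lies within $3\eps/N$ of a central $\theta_i$. So the right side is at least $cN^{-1}\#\{j:\theta_j\in E\}$.

 By Lemma~\ref{lem:basic}, the average of this count over $\beta$ is
 \[
  \int_E|L_{N-1}'(e(t))|\,dt=\sum_w\int_E\frac{1-|w|^2}{|e(t)-w|^2}\,dt .
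 \]
 Since $a$ is badly approximable, the central $\vartheta_i$ are $O(1/N)$-dense. Thus every arc of length $C/N$ meets $E$ in measure at least $\eps/N$. Integrating over the arc of length $\max(C/N,1-|w|)$ nearest to $w$, we see that each term is at least $c\min(1,N(1-|w|))$. Now apply Lemma~\ref{lem:deep}.
\end{proof}

\section{Joint distribution of eigenvalues}\label{sec:joint}

From now on $k\geq3$. In this section and the next, all matrices $U_J$ other than $U_N$ have boundary conditions $u=v=1$.

\begin{proposition}\label{prop:degree}
 Let $J_1,\dots,J_m$ be finite intervals and $F_{il}:J_i\to\Z$. For $x\in\T^m$, let $U_i(x)$ be $U_{J_i}$ with $V_n$ replaced by $V_n+\sum_{l=1}^mx_lF_{il}(n)$. Assume that
 \[
  \Delta(n_1,\dots,n_m)=\det\big(F_{il}(n_i)\big)_{i,l}
 \]
 is nonzero and of one sign on $J_1\times\dots\times J_m$, and put $\kappa=\max|\Delta|/\min|\Delta|$. Then for measurable $\phi\geq0$,
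 \[
  \int_{\T^m}\ \sum_{t:\ e(t_i)\in\sigma(U_i(x))}\phi(t)\,dx=\kappa'\,|J_1|\cdots|J_m|\int_{\T^m}\phi
 \]
 for some $\kappa'\in[\kappa^{-1},\kappa]$.
\end{proposition}

\begin{proof}
 For the interval $J_i$, write $\ol vL_{n_+}(e(t_i))=e(\eta_i(x,t_i))$. On the unit circle $M$ is an increasing diffeomorphism, and
 \begin{equation}\label{eq:argM}
  \arg M(w)=\arg w-2\arg(1-rw).
 \end{equation}
 So $\eta_i$ is a smooth function of the variables $t_i+V_n+\sum_lx_lF_{il}(n)$, $n\in J_i$. It equals their sum plus a periodic function, and its partial derivatives $\pi_{i,n}$ are positive. By multilinearity,
 \[
  \det\frac{\partial\eta}{\partial x}=\sum_{n_1,\dots,n_m}\pi_{1,n_1}\cdots\pi_{m,n_m}\Delta(n_1,\dots,n_m)\neq0 .
 \]
 For fixed $t$, the map $x\mapsto\eta$ is thus a covering of $\T^m$. Its degree is that of its linear part, namely $\det(\sum_{n\in J_i}F_{il}(n))=\sum\Delta$. Hence $\eta(x,t)=0$ has exactly $\sum|\Delta|$ solutions $x$.

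 On the manifold $\{\eta=0\}$ we have $|\det\partial t/\partial x|=|\det\partial\eta/\partial x|/\prod_i\sum_n\pi_{i,n}$. This is a weighted average of $|\Delta|$. Changing variables from $x$ to $t$, the integral becomes that of $\phi$ against a density between $\sum|\Delta|/\max|\Delta|$ and $\sum|\Delta|/\min|\Delta|$.
\end{proof}

Write $y_k=\omega$. Fix $p\in\{k-1,k\}$, and let $\Ex$ denote the average over $(y_1,\dots,y_p)\in\T^p$. For $m\leq p$ we can take $x_l=y_l$ and $F_{il}(n)=n^l-(n-1)^l$. Then $\Delta=m!\prod_{i<j}(n_j-n_i)$. So the proposition applies to any $m$ intervals of length at most $\ell$ and mutual distance at least $d\geq1$, with
\begin{equation}\label{eq:kappa}
 \kappa\leq(1+2\ell/d)^{m^2}.
\end{equation}

Fix a Lipschitz $f$, let $\varphi(t)=f(Nt)$ on $\T$, and define
\[
 X_J(\theta)=\sum_{e(t)\in\sigma(U_J)}\varphi(t-\theta)=\sum_{n\in J}\int\varphi(t-\theta)\,d\mu_{J,n}(t).
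\]
Say that $J$ is hit at $\theta$ if $X_J(\theta)>0$. Given $K$ disjoint intervals of length at most $\ell$ with $K\ell\leq2N$, let $Y(\theta)$ be the number that are hit. Expanding $Y^p$ and using \eqref{eq:kappa} with $d=1$ gives
\begin{equation}\label{eq:Y}
 \Ex\,Y(\theta)^p\leq C\ell^{p^2}K\ell/N .
\end{equation}

Now let $\ell\leq(\log N)^C$ and $N/2\ell\leq K\leq N/\ell$. Consider the blocks $B_i=[i\ell,(i+1)\ell-1]$ for $0\leq i<K$, and put
\[
 T_m=\int_\T\ \sum_{i_1,\dots,i_m\text{ distinct}}X_{B_{i_1}}\cdots X_{B_{i_m}}\,d\theta,\qquad I=\frac{K\ell}N\int f .
\]

\begin{proposition}\label{prop:T}
 If $m\leq p$, then $\Ex T_m=I^m+O(N^{-c})$. If $2m\leq p$, or if $m=2$ and $p\geq3$, then $\Ex(T_m-I^m)^2=O(N^{-c})$.
\end{proposition}

\begin{proof}
 For blocks at mutual distance at least $\sqrt N$, \eqref{eq:kappa} gives $\kappa=1+O(\ell/\sqrt N)$. The other tuples form a fraction $O(N^{-1/2})$ and have $\kappa\leq(3\ell)^{m^2}$. This proves the first claim. It remains to show $\Ex T_m^2=I^{2m}+O(N^{-c})$.

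 \emph{The case $2m\leq p$.} Write $T_m^2$ as an integral over $(\theta,\theta')$. The terms with $2m$ distinct blocks are handled as above. The others vanish unless some block is hit at both $\theta$ and $\theta'$. This confines $(\theta,\theta')$ to a set of measure at most $K(C\ell/N)^2\leq C\ell/N$. On that set they sum to at most $C\ell^p(Y(\theta)+Y(\theta'))^{p-1}$. By H\"older's inequality and \eqref{eq:Y}, they contribute $O(\ell^CN^{-1/p})$.

 \emph{The case $m=2$, $p\geq3$.} Let $Z_{ij}=\int X_{B_i}X_{B_j}d\theta$. We must sum $\Ex Z_{i_1i_2}Z_{i_3i_4}$ over the quadruples for which $A=i_2-i_1$ and $A'=i_4-i_3$ are nonzero. Put $D=|i_1+i_2-i_3-i_4|$.

 Adding $\theta$ to $V$ shifts all eigenvalue angles by $-\theta$. So we can use Proposition~\ref{prop:degree} with $x=(\theta,\theta',y_2,y_3)$, where $\theta$ acts on the first two blocks and $\theta'$ on the last two. Here
 \[
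  \Delta=\pm6(n_1-n_2)(n_3-n_4)(n_1+n_2-n_3-n_4).
 \]
 If $D\geq2$, this has one sign and $\kappa\leq C\ell^3$. Outside a fraction $O(N^{-1/2})$ of the quadruples, $\kappa=1+O(\ell/\sqrt N)$. So the terms with $D\geq2$ give $I^4+O(N^{-c})$.

 There are $O(K^3)$ quadruples with $D\leq1$, and $O(K)$ for each pair $(A,A')$. Let $H=\lfloor N^{1/20}\rfloor$. Call such a quadruple good if
 \[
  |A|\geq K/H\qquad\text{and}\qquad\|hA'/A\|\geq H^{-4}\ \text{ for }1\leq h\leq H .
 \]
 Given $|A|\geq K/H$ and $h$, the number of $|A'|\leq K$ violating the second condition is at most
 \[
  \Big(\frac{2hK}{|A|}+3\Big)\Big(\frac{2|A|}{hH^4}+1\Big)\leq\frac{CK}{H^4}.
 \]
 So only $O(K^3/H)$ of these quadruples are not good.

 Fix all parameters except $y_2\in[0,1]$, and choose a smooth real eigenvalue angle $t_1,\dots,t_4$ from each of the four blocks. There are $\ell^4$ choices. As in the proof of Proposition~\ref{prop:degree}, $-dt_j/dy_2$ is a weighted average of $2n-1$ over the block. Thus $\phi=t_1-t_2$ and $\tilde\phi=t_3-t_4$ satisfy
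 \[
  |\phi'-2\ell A|\leq2\ell-2,\qquad|\tilde\phi'-2\ell A'|\leq2\ell-2 .
 \]
 This choice contributes at most $C|E|/N^2$, where $E=\{y_2:\|\phi\|,\|\tilde\phi\|\leq C/N\}$. The set $E$ is covered by at most $\max|\phi'|+2$ intervals $\{|\phi-j|\leq C/N\}$, $j\in\Z$, each of length $O(1/(N\min|\phi'|))$. Hence $|E|\leq C\ell/N$.

 Suppose the quadruple is good and $E$ meets the intervals with indices $j$ and $j+h$, where $1\leq h\leq H$. Since $\tilde\phi'/\phi'=A'/A+O(H^2/K)$, Cauchy's mean value theorem gives $\|hA'/A\|\leq CH^3/K<H^{-4}$, a contradiction. So $|E|\leq C\ell/(NH)$ for good quadruples. Altogether the terms with $D\leq1$ contribute $O(K^3\ell^5N^{-3}H^{-1})=O(N^{-c})$.
\end{proof}

\section{Correlations and the proof of Theorem~\ref{thm:poisson}}\label{sec:corr}

Say that $U_J$ and $U_{J'}$ \emph{agree to distance $s$ from} $n\in J\cap J'$ if on each side of $n$ one of the following holds: both intervals contain the next $s$ sites, or they have the same endpoint and boundary condition. We postpone the proof of the following estimate to Section~\ref{sec:local}.

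\begin{theorem}\label{thm:local}
 Assume \eqref{eq:diop}. There are $\sigma=\sigma(k,\tau)\in(0,1)$ and $C=C(k,r,\omega)$ with the following property, for every $y$ and all boundary conditions. If $U_J$ and $U_{J'}$ agree to distance $s$ from $n$, then for Lipschitz $\phi:\T\to\R$
 \[
  \Big|\int\phi\,d\mu_{J,n}-\int\phi\,d\mu_{J',n}\Big|\leq C\E^{-s^\sigma}\Lip(\phi).
 \]
\end{theorem}

For part (i) of Theorem~\ref{thm:poisson} we take $p=k-1$. For part (ii) we take $p=k$ and $\tau=2$, so that \eqref{eq:diop} holds almost surely. Set
\[
 s=\lceil(\log N)^{2/\sigma}\rceil,\qquad\ell=s^{3k^2}.
\]
We call a quantity \emph{negligible} if, for $\omega$ satisfying \eqref{eq:diop} and $N\geq N_0(\omega)$, it is bounded by a random variable $W_N$ with $\Ex W_N\leq C(\log N)^{-3}$. Here $W_N$ must not depend on $K$, $\beta$, or the integer $N'$ below.

Let $\Xi_K$ be the multiset of all eigenvalue angles of $B_0,\dots,B_{K-1}$. For a multiset $\Xi$, let $F_m(\Xi;\theta)$ be the sum of $\prod_i\varphi(t_i-\theta)$ over ordered $m$-tuples of distinct members of $\Xi$.

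\begin{lemma}\label{lem:double}
 For $m\leq p$, the difference $\int F_m(\Xi_K;\theta)d\theta-T_m\geq0$ is negligible.
\end{lemma}

\begin{proof}
 Let $\delta=\exp(-(\log N)^{\sigma/2})$. Call a block resonant if it contains disjoint intervals $J,J'$ such that $U_J$ and $U_{J'}$ have eigenvalue angles within $\delta$ of each other. By Proposition~\ref{prop:degree} and \eqref{eq:kappa}, this has probability at most $\ell^C\delta$.

 We claim that a block $B$ with two angles $\|t-t'\|\leq C/N$ is resonant. Lemma~\ref{lem:close} provides sites $n,n'$ with $n'-n\geq c\log N$. Let $J,J'$ consist of the sites of $B$ within distance $\lfloor\frac c3\log N\rfloor$ of $n$ and $n'$, respectively. Choose $\phi\geq0$ supported in an arc of length $\delta$, with $\phi(t)=\phi(t')=1$ and $\Lip(\phi)\leq C/\delta$. Theorem~\ref{thm:local} gives
 \[
  \int\phi\,d\mu_{J,n}\geq\ell^{-2}-C\delta^{-1}\E^{-(c'\log N)^\sigma}>0,
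 \]
 and the same holds for $\mu_{J',n'}$. This proves the claim.

 Let $Y$ count the hits among all blocks in $[0,N-1]$, and let $G$ be the set of $\theta$ at which a resonant one is hit. Then $\Ex|G|\leq C\ell^C\delta$. By the claim, the tuples using some block twice contribute at most $C\ell^p\int_GY^{p-1}d\theta$. By H\"older's inequality and \eqref{eq:Y}, this has expectation $O(\ell^C\delta^{1/p})$.
\end{proof}

\begin{lemma}\label{lem:cut}
 Let $\frac23N\leq N'\leq N$ and $K=\lfloor N'/\ell\rfloor$, and let $\Theta$ be the set of eigenvalue angles of $U_{N'}$. For $1\leq j\leq p$, the following is negligible:
 \[
  \int_\T\Big|\sum_{t\in\Theta}\varphi(t-\theta)^j-\sum_{t\in\Xi_K}\varphi(t-\theta)^j\Big|^pd\theta .
 \]
\end{lemma}

\begin{proof}
 Write both sums as sums over sites $n$ of integrals against spectral measures, and note that $\varphi^j\leq C\varphi$. The sites with $n<\ell$ or $n\geq(K-1)\ell$ contribute a function bounded by $C\ell$, with integral $O(\ell/N)$.

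 If $[n-s,n+s]$ lies in one block, the two contributions of $n$ differ by at most $CN\E^{-s^\sigma}\leq N^{-2}$, by Theorem~\ref{thm:local}. Every other site lies in some $[i\ell-s,i\ell+s-1]$. Put
 \[
  C_i^-=[i\ell-2s,i\ell-1],\qquad C_i^+=[i\ell,i\ell+2s-1],\qquad C_i=C_i^-\cup C_i^+ .
 \]
 With the same error, we can replace $U_{N'}$ by $U_{C_i}$ at such a site, and its block by $C_i^-$ or $C_i^+$. These sites therefore contribute at most
 \[
  C\sum_{1\leq i\leq N/\ell}\big(X_{C_i}+X_{C_i^-}+X_{C_i^+}\big)+C/N .
 \]
 Each summand is $O(s)$. By \eqref{eq:Y}, applied to each of the three families, the $p$-th moment is $O(s^{p^2+p+1}/\ell)=O(s^{-3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
 The function $F_m$ is a polynomial of degree $m$ in the power sums $\sum\varphi^j$, $j\leq m$. Moreover $(\sum\varphi^j)^m\leq C(F_1+\dots+F_m)$. By H\"older's inequality, we thus have $F_m(\Theta)-F_m(\Xi_K)\to0$ in $L^1$ under two conditions: the differences of the power sums tend to $0$ in $L^m$, and $F_1(\Xi_K),\dots,F_m(\Xi_K)$ are bounded in $L^1$.

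 For (i), take $N'=N$ and the measure $d\theta\,dy$. Proposition~\ref{prop:T} and Lemmas~\ref{lem:double} and \ref{lem:cut} verify both conditions and give the limit $(\int f)^m$ for Lipschitz $f$. Monotonicity in $f$ extends this to continuous $f$.

 For (ii), take the measure $d\theta$ and $N=N_i=\lceil\E^{\sqrt i}\rceil$. Then $N_{i-1}/N_i\to1$, and both $(\log N_i)^{-3}$ and $N_i^{-c}$ are summable. So almost surely the negligible quantities tend to $0$, and $T_j\to(\int f)^j$ for all $j\leq m$ with either $K=\lfloor N_{i-1}/\ell\rfloor$ or $K=\lfloor N_i/\ell\rfloor$. As $T_j$ increases with $K$, the same limit holds for all $K$ in between. Hence almost surely
 \[
  \int F_m(\Theta;\theta)\,d\theta\to\Big(\int f\Big)^m
 \]
 uniformly in $N_{i-1}\leq N'\leq N_i$.

 This holds simultaneously for all piecewise linear $f$ with rational vertices. Given any $f$, there are such functions $f_\pm$, with $\int(f_+-f_-)$ arbitrarily small, for which $f_-(N_it)\leq f(N't)\leq f_+(N_it)$ when $i$ is large. The theorem follows.
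\end{proof}

\section{Locality of the spectral measures: Proof of Theorem~\ref{thm:local}}\label{sec:local}

We use the following bound from Appendix~\ref{sec:weyl}.

\begin{proposition}\label{prop:arg}
 Assume \eqref{eq:diop}, and let $V$ be a real polynomial of degree $k-1\geq2$ with leading coefficient $\pm k\omega$. For $z,w_0\in\partial\D$ put $w_j=ze(V(j))M(w_{j-1})$. Then
 \[
  \Big|\sum_{j=0}^{s-1}\arg(1-rw_j)\Big|\leq Cs^{1-c},\qquad c=c(k,\tau)>0,\quad C=C(k,r,\omega).
 \]
\end{proposition}

We turn it into a large deviation estimate by conjugation, in the spirit of the splitting lemma of \cite{bgs}.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
 Mark the objects belonging to $J'$ by primes. If the left endpoints and boundary conditions agree, then $L_n=L_n'$. Otherwise let
 \[
  D(z)=\prod_{j=n-s}^{n-1}(1-rL_j(z)).
 \]
 The function $\log D$ is analytic near $\ol\D$ and vanishes at $0$. Applying Proposition~\ref{prop:arg} at each $z\in\partial\D$ with $w_0=L_{n-s}(z)$ gives $|\mathrm{Im}\log D|\leq B:=Cs^{1-c}$. By the mean value property,
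 \[
  \cos(1)\int_\T|D(e(t))|^{-1/B}dt\leq\mathrm{Re}\int_\T D(e(t))^{-1/B}dt=1 .
 \]
 So $|D|\geq\rho^{s/2}$ outside a set of measure $2\rho^{s/2B}$, and the same holds for $D'$. The identity
 \[
  M(w)-M(w')=\frac{\rho^2(w-w')}{(1-rw)(1-rw')}
 \]
 yields $|L_n-L_n'|\leq2\rho^{2s}/|DD'|$. Hence $\|L_n-L_n'\|_{L^1(\partial\D)}\leq2\rho^s+8\rho^{s/2B}$.

 The functions $-z_jR_j$ satisfy the same recursion with the index reversed, so $R_n-R_n'$ obeys the same bound. Thus
 \[
  \|L_nR_n-L_n'R_n'\|_{L^1(\partial\D)}\leq\eps:=C\exp(-s^c/C),
 \]
 and we may assume $\eps<1$.

 Let $\eta=\eps^{1/4}$. On $|z|=1-\eta$ the two products differ by at most $2\eps/\eta$, and both have modulus at most $1-\eta$ by the Schwarz lemma. By Lemma~\ref{lem:basic}(iii), the Poisson integrals of $\mu_{J,n}$ and $\mu_{J',n}$ differ there by at most $4\eps/\eta^3=4\eta$. After subtracting a constant we have $|\phi|\leq\Lip(\phi)$. Convolution with the Poisson kernel changes $\phi$ by at most $C\eta^{1/2}\Lip(\phi)$. The claim follows with $\sigma=c/2$.
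\end{proof}

\appendix

\section{Exponential sums along the skew-shift}\label{sec:weyl}

We need two classical inequalities, see \cite{mont}. The Erd\H os--Tur\'an inequality says that for a probability measure $\nu$ on $\T$, an arc $E$, and $H\geq1$,
\[
 \big|\nu(E)-|E|\big|\leq\frac CH+C\sum_{h=1}^H\frac{|\hat\nu(h)|}h .
\]
Weyl's inequality concerns a real polynomial $W$ of degree $d\geq2$ whose leading coefficient is within $q^{-2}$ of a reduced fraction with denominator $q$. It says that
\[
 \Big|\sum_{j=1}^Xe(W(j))\Big|\leq C_{d,\eps}X^{1+\eps}\big(q^{-1}+X^{-1}+qX^{-d}\big)^{2^{1-d}} .
\]
Suppose that $d=k-1$ and the leading coefficient is $\pm hk\omega$. Dirichlet's theorem gives an admissible $q\leq X$ with $\|qhk\omega\|\leq1/X$, and \eqref{eq:diop} forces $q\geq X^{1/\tau}/(Ch)$. Therefore
\begin{equation}\label{eq:weyl}
 \Big|\sum_{j=1}^Xe(W(j))\Big|\leq ChX^{1-c},\qquad c=c(k,\tau)>0 .
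\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:arg}]
 Fix $w_0$, and let $\phi(t)$ be the sum in question at $z=e(t)$. For $j\geq1$, $w_j$ is a Blaschke product in $z$ that vanishes at $0$. So $|\int\phi|\leq\pi/2$. By \eqref{eq:argM}, the increasing function $\arg w_s$ equals $2\pi st-2\phi(t)$ plus a constant. Thus $(1-\phi'/\pi s)\,dt$ is a probability measure, and the Erd\H os--Tur\'an inequality gives
 \begin{equation}\label{eq:et}
  \sup|\phi|\leq C+\frac{Cs}H+C\sum_{h=1}^H|\hat\phi(h)| .
 \end{equation}

 Now $2\I\hat\phi(h)$ is the coefficient of $z^h$ in $\sum_j\log(1-rw_j)$. The terms with $j\leq h$ contribute $O(h)$. For $j>h$, replacing $w_{j-h}$ by $0$ changes $w_j$ by $O(z^{h+1})$. So the $j$-th term contributes
 \[
  G_h\big(e(V(j)),\dots,e(V(j-h+1))\big),
 \]
 where $G_h$ is the homogeneous part of degree $h$ of
 \[
  \log\big(1-rx_0M(x_1M(\cdots x_{h-1}M(0)))\big).
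 \]
 In particular, $|G_h|\leq C(r)$ on the unit polydisc.

 Group the monomials $\prod_ix_i^{m_i}$ of $G_h$ according to the values of $\sum_im_ii^l$, $1\leq l\leq k-1$. There are at most $Ch^{k^2}$ groups. The sum of the coefficients in a group is a Fourier coefficient of the bounded function on $\T^{k-1}$ obtained by setting $x_i=e(\sum_lt_li^l)$. Hence it is $O(1)$.

 At $x_i=e(V(j-i))$, all monomials in a group take the same value $e(W(j))$. Here $W(j)=\sum_im_iV(j-i)$ has degree $k-1$ and leading coefficient $\pm hk\omega$. By \eqref{eq:weyl}, we obtain $|\hat\phi(h)|\leq Ch^{k^2+1}s^{1-c}$. Taking $H=\lceil s^{c/(k^2+3)}\rceil$ in \eqref{eq:et} finishes the proof.
\end{proof}

\end{document}
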